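\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}

\title{Large prime factors of partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 11N56, 11J82}

\begin{document}

\begin{abstract}
We prove that, for every $\varepsilon>0$ and almost all $n$, the partition number $p(n)$ has a prime factor larger than
$$(\log n)^{(1-\varepsilon)\log\log n}.$$
The previous bound, due to Cilleruelo and Luca, was $\log\log n$. The result extends to a class of eta-quotients of half-integral weight. For the smallest parts function and for the coefficients of Ramanujan's mock theta function $f(q)$, we obtain the bound $\sqrt{n}/\xi(n)$ for almost all $n$, where $\xi(n)$ tends to infinity arbitrarily slowly.
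\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The circle method of Hardy and Ramanujan \cite{HR1918} and Rademacher \cite{Rad1937} determines the size of the partition function very precisely. Let $p(n)$ be the number of partitions of $n$, so that
$$\sum_{n\ge0}p(n)q^n=\frac{1}{(q;q)_\infty},\qquad (a;q)_\infty:=\prod_{k\ge0}(1-aq^k).$$
With $d=24n-1$, the first term of Rademacher's series gives
\begin{equation}\label{eq:HR}
p(n)=\frac{2\sqrt3}{d}\left(1-\frac{6}{\pi\sqrt d}\right)e^{\pi\sqrt d/6}\left(1+O\big(e^{-\pi\sqrt d/12}\big)\right).
\end{equation}

Far less is known about the factorization of $p(n)$. Erd\H{o}s and Ivi\'c conjectured that infinitely many primes divide some partition number, and Schinzel proved this (see \cite{EI1990}). Schinzel and Wirsing \cite{SW1987} showed that $p(1)p(2)\cdots p(N)$ has $\gg\log N$ distinct prime factors. Ono \cite{Ono2000} proved that every prime $\ell\ge5$ divides $p(n)$ for a positive proportion of $n$.

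These results do not describe a typical value $p(n)$. Write $P(m)$ for the largest prime factor of $m$. Computations suggest that $P(p(n))>n$ for all $n>39$; see \cite{OEIS}. To our knowledge, however, it is not even known that $P(p(n))\to\infty$, and the best result for typical $n$ is that of Cilleruelo and Luca \cite{CL2012}:
\begin{equation}\label{eq:CL}
P(p(n))>\log\log n\qquad\text{for almost all $n$.}
\end{equation}

In this paper we replace the right-hand side of \eqref{eq:CL} by a function that grows faster than every power of $\log n$. For two related sequences we reach a power of $n$.

\subsection{The main results and some remarks}

\begin{theorem}\label{th:p}
Let $\varepsilon>0$. For almost all $n$,
\begin{equation}\label{eq:main}
P(p(n))>(\log n)^{(1-\varepsilon)\log\log n}.
\end{equation}
\end{theorem}

Let $\spt(n)$ be the total number of smallest parts in the partitions of $n$, introduced by Andrews \cite{And2008}. Let $\alpha(n)$ be the $n$th coefficient of Ramanujan's third order mock theta function
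$$f(q)=\sum_{n\ge0}\alpha(n)q^n=1+\sum_{n\ge1}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}.$$

\begin{theorem}\label{th:spt}
Let $\xi(n)$ be any function tending to infinity. For almost all $n$,
$$P(\spt(n))>\frac{\sqrt n}{\xi(n)}\qquad\text{and}\qquad P(\alpha(n))>\frac{\sqrt n}{\xi(n)}.$$
\end{theorem}

Both theorems follow from a statement about multiplicative independence. The \emph{rank} of a finite set of positive integers is the rank of the subgroup of $\mathbb{Q}^\times$ that it generates. It is at most the number of primes dividing some member of the set.

\begin{theorem}\label{th:rank}
Let $\cD$ be a set of positive integers, and let $c_d$ be a positive integer for each $d\in\cD$. Fix $C,\theta,\eta,\delta,\varepsilon>0$. Let $X$ be sufficiently large, let $S\subseteq\cD\cap(X,2X]$ have at least $\delta X$ elements, and let $r$ be the rank of $\{c_d:d\in S\}$.
\begin{enumerate}[\upshape(i)]
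\item Suppose that, as $d\to\infty$ in $\cD$,
\begin{equation}\label{eq:hyp1}
c_d=C\,\rho\big(\pi\sqrt d\big)\,e^{\theta\sqrt d}\left(1+O\big(e^{-\eta\sqrt d}\big)\right),
\end{equation}
where $\rho$ is a rational function with real algebraic coefficients. Then
$$r\ge\exp\big((1-\varepsilon)(\log\log X)^2\big).$$
\item Suppose that, for some real $\beta$ and as $d\to\infty$ in $\cD$,
\begin{equation}\label{eq:hyp2}
c_d=C\,d^{\beta}e^{\theta\sqrt d}\,(1+E_d)\qquad\text{with}\qquad |E_d|\asymp e^{-\eta\sqrt d}.
\end{equation}
Then $r\gg\sqrt X/\log X$.
\end{enumerate}
The threshold for $X$ and the implied constant do not depend on $S$.
\end{theorem}

Some comments on these results and their proofs follow.

\begin{enumerate}[1.]
\item Theorem \ref{th:p} falls short of the bound $P(p(n))>n$ suggested by the data. We do not obtain a power of $n$ for $p(n)$, and we do not remove the exceptional set.

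\item The idea of testing a multiplicative relation against \eqref{eq:HR} comes from \cite{SW1987}; see also \cite{CL2012}. We use relations $\prod_t c_{\ell t}^{a(t)}=1$ that hold, with the same exponents, for several primes $\ell$ at once. The indices are chosen so that their square roots lie in a number field $K$ of degree $X^{o(1)}$. Since $\sqrt{\ell t}=\sqrt\ell\sqrt t$, formula \eqref{eq:hyp1} turns the relations into a matrix $(e^{x_iy_j})$ whose entries are extremely close to elements of $K(\pi)$.

\item We exclude such a matrix by Schneider's method. The argument is a quantitative version of Lang's proof of the six exponentials theorem and of its extension to fields of finite transcendence type \cite[Chaps.~II and V]{Lan1966}. We need uniformity in the $x_i$, the $y_j$ and $K$, so we give it in full.

\item The exponent in \eqref{eq:main} has a simple origin. A typical integer near $X$ has about $\log\log X$ prime factors. We let each of them vary in a set of $(\log X)^{1-o(1)}$ primes, which keeps the degree of $K$ small and produces $(\log X)^{(1-o(1))\log\log X}$ indices.

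\item Hypothesis \eqref{eq:hyp1} is typical of half-integral weight, where the Bessel functions in the circle method are elementary. Theorem \ref{th:eta} records the consequence for eta-quotients.
\end{enumerate}

\subsection{Notation}

``Almost all $n$'' means all positive integers outside a set of natural density zero. We put $P(-m)=P(m)$ and $P(0)=P(1)=1$. The letter $\ell$ always denotes a prime.

The symbols $O$, $o$ and $\ll$ have their usual meanings, and $A\asymp B$ means $A\ll B\ll A$. Implied constants are absolute in Section \ref{sec:schneider}. Elsewhere they may depend on the sequence under discussion and on $\delta$ and $\varepsilon$.

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. It is subadditive and submultiplicative. If $\Phi$ has coefficients in a number field $K$, its \emph{conjugates} are the polynomials $\Phi^\sigma$ obtained by applying the embeddings $\sigma\colon K\to\mathbb{C}$ to the coefficients.

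\section{Schneider's method}\label{sec:schneider}

\subsection{Two lower bounds}

We use the following transcendence measure for $\pi$, given by Nesterenko and Waldschmidt \cite[Theorem 2]{NW1996}.

\begin{lemma}\label{le:pi}
There is an absolute constant $C_0$ with the following property. If $Q\in\mathbb{Z}[T]$ is non-zero, of degree at most $D$ and length at most $\Lambda$, where $D\ge1$ and $\Lambda\ge3$, then
$$|Q(\pi)|\ge\exp\big(-C_0D(\log\Lambda+D\log D)(1+\log D)\big).$$
\end{lemma}

The second bound is a standard consequence of the Harish-Chandra--Itzykson--Zuber formula. We include a direct proof. For $z=(z_1,\ldots,z_N)$, put $\Delta(z):=\prod_{i<j}(z_j-z_i)$.

\begin{lemma}\label{le:det}
Let $\lambda_1<\cdots<\lambda_N$ and $z_1<\cdots<z_N$ be real numbers with $|\lambda_iz_j|\le R$ for all $i$ and $j$. Then
$$\det\big(e^{\lambda_iz_j}\big)_{1\le i,j\le N}\ge\frac{e^{-NR}\,\Delta(\lambda)\Delta(z)}{1!\,2!\cdots(N-1)!}.$$
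\end{lemma}

\begin{proof}
The case $N=1$ is clear, and we proceed by induction. Take the factor $e^{\lambda_1z_j}$ out of the $j$th column, so that the first row consists of ones. Replace each column but the first by its difference with the preceding one, expand along the first row, and write the differences as integrals. The determinant becomes
$$\prod_{i=2}^N(\lambda_i-\lambda_1)\int e^{\lambda_1(\sum z_j-\sum t_j)}\det\big(e^{\lambda_{i+1}t_j}\big)_{1\le i,j\le N-1}\,dt_1\cdots dt_{N-1},$$
where $t_j$ runs over $(z_j,z_{j+1})$. The number $\sum z_j-\sum t_j$ lies in $[z_1,z_N]$, so the exponential factor is at least $e^{-R}$. The induction hypothesis applies to the inner determinant. The result now follows from
\[
\int\Delta(t)\,dt_1\cdots dt_{N-1}=\det\left(\frac{z_{j+1}^i-z_j^i}{i}\right)_{1\le i,j\le N-1}=\frac{\Delta(z)}{(N-1)!}.\qedhere
\]
\end{proof}

\subsection{An auxiliary function}

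We next construct an exponential sum with a value that is small, but not too small.

\begin{lemma}\label{le:aux}
Let $H$ be a sufficiently large integer and let $N=H^{23}$. Let $\lambda_1,\ldots,\lambda_N$ and $z_1,\ldots,z_N$ lie in $[-H^3,H^3]$, and suppose that
$$|\lambda_i-\lambda_j|\ge e^{-H^2}\quad\text{and}\quad|z_i-z_j|\ge e^{-H^2}\qquad(i\ne j).$$
Then there are $b_1,\ldots,b_N\in\{0,\pm1\}$ and an index $m$ such that
\begin{equation}\label{eq:aux}
\exp(-H^{49})\le\left|\sum_{i=1}^Nb_ie^{\lambda_iz_m}\right|\le\exp(-H^{10}).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=H^6$, $M=H^{11}$ and $u_i=\lambda_i/H^3\in[-1,1]$. To each subset $A$ of $\{1,\ldots,N\}$, attach the point
$$\bigg(\sum_{i\in A}u_i^k\bigg)_{0\le k<M}\in[-N,N]^M.$$
The cube $[-N,N]^M$ is covered by at most
$$(2Ne^M+1)^M\le\exp(2H^{22})<2^N$$
cubes of side $e^{-M}$. Hence two different subsets give points in the same small cube. Subtracting, we find $b_i\in\{0,\pm1\}$, not all zero, with
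$$\bigg|\sum_{i=1}^Nb_iu_i^k\bigg|\le e^{-M}\qquad(0\le k<M).$$

Let $F(z)=\sum_ib_ie^{\lambda_iz}$. For $k\ge M$ we have $R^k/k!\le(eR/k)^k\le e^{-k}$. Therefore, for $|z|\le H^3$,
$$|F(z)|\le\sum_{k\ge0}\frac{R^k}{k!}\bigg|\sum_{i=1}^Nb_iu_i^k\bigg|\le(e^R+2N)e^{-M}\le\exp(-H^{10}).$$
This gives the upper bound in \eqref{eq:aux} for every $m$.

By Lemma \ref{le:det},
$$\big|\det\big(e^{\lambda_iz_j}\big)\big|\ge e^{-NR}e^{-H^2N^2}N^{-N^2}\ge\exp(-2H^{48}).$$
Some $b_i$ equals $\pm1$, so Cramer's rule shows that the same determinant has absolute value at most $N!\,e^{NR}\max_m|F(z_m)|$. Since $N!\,e^{NR}\le\exp(2H^{29})$, the lower bound holds for some $m$.
\end{proof}

\subsection{A matrix of exponentials}

\begin{proposition}\label{pr:exp}
Let $\nu=23$, let $H$ be a sufficiently large integer, and let $K\subset\mathbb{R}$ be a number field of degree at most $H$. Let $x_1,\ldots,x_\nu,y_1,\ldots,y_\nu\in[-H,H]$ satisfy
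\begin{equation}\label{eq:sep}
\bigg|\sum_{i=1}^\nu m_ix_i\bigg|\ge e^{-H^2}\qquad\text{and}\qquad\bigg|\sum_{j=1}^\nu m_jy_j\bigg|\ge e^{-H^2}
\end{equation}
for every non-zero $\bfm\in\mathbb{Z}^\nu$ with $\max|m_i|<H$.

For $1\le i,j\le\nu$, let $U_{ij}$ and $V_{ij}$ be non-zero polynomials of degree at most $H$ over the ring of integers of $K$, all of whose conjugates have length at most $e^H$. Then it is impossible that, for all $i$ and $j$,
\begin{equation}\label{eq:approx}
\frac{U_{ij}(\pi)}{V_{ij}(\pi)}=e^{x_iy_j+\varepsilon_{ij}}\qquad\text{with}\qquad|\varepsilon_{ij}|\le\exp(-H^{50}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:approx} holds. For $\bfk,\bfm\in\{0,1,\ldots,H-1\}^\nu$, put
$$\lambda_{\bfk}=\sum_jk_jy_j\qquad\text{and}\qquad z_{\bfm}=\sum_im_ix_i.$$
Each family has $N=H^{23}$ members, of absolute value at most $\nu H^2\le H^3$. By \eqref{eq:sep}, Lemma \ref{le:aux} applies. It gives $b_{\bfk}\in\{0,\pm1\}$ and a vector $\bfm$ such that $F:=\sum_{\bfk}b_{\bfk}e^{\lambda_{\bfk}z_{\bfm}}$ satisfies
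$$\exp(-H^{49})\le|F|\le\exp(-H^{10}).$$

Define
$$\Phi(T)=\sum_{\bfk}b_{\bfk}\prod_{i,j}U_{ij}(T)^{m_ik_j}V_{ij}(T)^{H^2-m_ik_j},\qquad W=\prod_{i,j}V_{ij}(\pi)^{H^2}.$$
Here $W\ne0$, because $\pi$ is transcendental. By \eqref{eq:approx},
$$\frac{\Phi(\pi)}{W}=\sum_{\bfk}b_{\bfk}\exp\bigg(\lambda_{\bfk}z_{\bfm}+\sum_{i,j}m_ik_j\varepsilon_{ij}\bigg),$$
and so
$$\left|\frac{\Phi(\pi)}{W}-F\right|\le2N\nu^2H^2\exp(H^6-H^{50})\le\frac{|F|}{2}.$$
Thus $\Phi$ is not the zero polynomial, and $|\Phi(\pi)|\le2|W|\exp(-H^{10})$.

Every conjugate of $\Phi$ has degree at most $\nu^2H^3$ and length at most $N\exp(\nu^2H^3)$. Hence all the numbers $|\Phi^\sigma(\pi)|$ are at most $\exp(O(H^3))$, and the same bound holds for $|W|$. The norm
$$Q(T)=\prod_{\sigma\colon K\to\mathbb{C}}\Phi^\sigma(T)$$
is therefore a non-zero element of $\mathbb{Z}[T]$, of degree $O(H^4)$ and length at most $\exp(O(H^4))$, with
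$$|Q(\pi)|\le\exp\big(-H^{10}+O(H^4)\big).$$
But Lemma \ref{le:pi} gives $|Q(\pi)|\ge\exp(-O(H^8\log^2H))$. For large $H$ this is a contradiction.
\end{proof}

\section{Multiplicative rank}

In this section $X$, $S$ and $r$ are as in Theorem \ref{th:rank}, and one of \eqref{eq:hyp1} and \eqref{eq:hyp2} holds. In particular, $1<c_d\le2^X$ for $d\in S$. We write
$$\cL:=\log\log X.$$

\subsection{Simultaneous relations}

\begin{lemma}\label{le:rel}
Let $\ell_1,\ldots,\ell_\nu$ be primes, and let $\cU$ be a set of integers with $\ell_jt\in S$ for all $t\in\cU$ and all $j$. If
$$|\cU|\ge5(\nu r+1)\log X,$$
then there is a function $a\colon\cU\to\{0,\pm1\}$, not identically zero, such that
\begin{equation}\label{eq:rel}
\sum_{t\in\cU}a(t)=0\qquad\text{and}\qquad\prod_{t\in\cU}c_{\ell_jt}^{a(t)}=1\quad(1\le j\le\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the $c_d$ with $d\in S$. The matrix of the valuations of these numbers at all primes has rank $r$. Hence there are $r$ valuations $v_1,\ldots,v_r$ that together define an injective map $\Gamma\to\mathbb{Z}^r$.

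To a subset $A$ of $\cU$, attach $|A|$ and the $\nu r$ integers $\sum_{t\in A}v_i(c_{\ell_jt})$. Since $\cU\subseteq[1,X]$, all of these lie in $[0,X^2]$. The number of possible lists is less than $X^{3(\nu r+1)}\le2^{|\cU|}$. So two different subsets have the same list, and we let $a$ be the difference of their indicator functions.
\end{proof}

\subsection{Dilates in a dense set}

The next two lemmas use only that $S\subseteq(X,2X]$ and $|S|\ge\delta X$.

\begin{lemma}\label{le:box}
Let $\nu=23$. There are primes $\ell_1<\cdots<\ell_\nu<2\ell_1$ and a set $\cT$ of positive integers such that:
\begin{enumerate}[\upshape(a)]
\item $\ell_jt\in S$ for all $t\in\cT$ and all $j$;
\item $|\cT|\ge\exp\big((1-o(1))\cL^2\big)$;
\item the numbers $\sqrt t$, $t\in\cT$, are linearly independent over $\mathbb{Q}$;
\item the numbers $\sqrt{\ell_j}$ and $\sqrt t$, $t\in\cT$, generate a field of degree $X^{o(1)}$.
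\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$B=\left\lfloor\frac{\log X}{\cL^2}\right\rfloor,\qquad z=(\log X)^3,\qquad\gamma=1+\frac{1}{\log X}.$$
For each $i\ge0$, group the primes in $(z\gamma^i,z\gamma^{i+1}]$ into disjoint \emph{blocks} of exactly $B$ primes, leaving fewer than $B$ primes over. Call a prime \emph{unused} if it lies in no block. By Mertens' theorem,
$$\sum_{\ell\text{ unused}}\frac1\ell\le\sum_{\ell\le z}\frac1\ell+\frac Bz\sum_{i\ge0}\gamma^{-i}\ll\log\cL.$$
Hence only $o(X)$ integers $d\le2X$ have more than $\sqrt{\cL}$ distinct unused prime factors. By the theorem of Hardy and Ramanujan \cite{HR1917}, all but $o(X)$ integers $d\le2X$ have $\cL+O(\cL^{2/3})$ distinct prime factors. Finally, the number of $d\le2X$ divisible by a product of two primes from one block, equal or not, is at most
$$2X\sum_{\ell\le2X}\frac1\ell\cdot\frac Bz=o(X).$$

It follows that at least $\delta X/2$ elements of $S$ lie in product sets of the form
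$$d_0\,\cB_1\cB_2\cdots\cB_J,\qquad J=\cL+O(\cL^{2/3}),$$
where $d_0$ is composed of unused primes and $\cB_1,\ldots,\cB_J$ are distinct blocks. Call such a set a \emph{box}. By unique factorization, a box has $B^J$ elements, and different boxes are disjoint. A box that meets $S$ is contained in $[1,4X]$, since $\gamma^J\le2$. Therefore some box contains at least $\delta B^J/8$ elements of $S$. We fix this box.

Write its elements as $\ell t$, with $\ell\in\cB_1$ and $t\in d_0\cB_2\cdots\cB_J$. The values of $t$ for which fewer than $\nu$ primes $\ell\in\cB_1$ satisfy $\ell t\in S$ account for at most $\nu B^{J-1}\le\delta B^J/16$ elements of $S$. So at least $\delta B^{J-1}/16$ values of $t$ have $\nu$ such primes. The block $\cB_1$ has at most $B^\nu$ subsets of size $\nu$. Hence one subset $\{\ell_1,\ldots,\ell_\nu\}$ serves for a set $\cT$ of at least
$$\frac{\delta}{16}B^{J-1-\nu}=\exp\big((1+o(1))\cL^2\big)$$
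values of $t$. This proves (a) and (b).

The integers $t/d_0$ are distinct and squarefree, which gives (c). The field in (d) is contained in the one generated by $\sqrt{d_0}$ and the square roots of the primes in $\cB_1,\ldots,\cB_J$. Its degree is thus at most $2^{JB+1}=X^{o(1)}$.
\end{proof}

For part (ii) of Theorem \ref{th:rank} we need only three primes, but many more values of $t$. We find them with Tur\'an's variance estimate, in the manner of Daboussi and K\'atai \cite{Kat1986}.

\begin{lemma}\label{le:triple}
There are primes $\ell_1<\ell_2<\ell_3$, bounded in terms of $\delta$, such that $\ell_1t,\ell_2t,\ell_3t\in S$ for $\gg X$ integers $t$.
\end{lemma}

\begin{proof}
Let $B=\lceil32/\delta\rceil$, and fix a power of two $Z$ with $\sum_{\ell\le Z}1/\ell>9/\delta+2B$. Put $S_\ell=\{t:\ell t\in S\}$. Call a prime $\ell\le Z$ \emph{good} if $|S_\ell|\ge|S|/(2\ell)$, and \emph{bad} otherwise.

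Let $\mu$ be the sum of the reciprocals of the bad primes, and let $w(d)$ be the number of bad primes dividing $d$. Then
$$\sum_{d\in S}(\mu-w(d))\ge\frac{\mu|S|}{2}\qquad\text{and}\qquad\sum_{d\le2X}(\mu-w(d))^2\le2\mu X+O(1),$$
where the second estimate follows on expanding the square. The Cauchy--Schwarz inequality gives $\mu^2|S|/4\le2\mu X+O(1)$, so $\mu\le9/\delta$ for large $X$.

The reciprocals of the good primes therefore sum to more than $2B$. Hence some interval $(Y,2Y]$, with $Y\in\{1,2,4,\ldots,Z/2\}$, contains $B$ good primes. The $B$ corresponding sets $S_\ell$ lie in $[1,2X/Y]$, and their sizes sum to at least $B\delta X/(4Y)\ge8X/Y$. Integers lying in at most two of them contribute at most $4X/Y$ to this sum. So at least $4X/(BY)$ integers lie in three of the sets. There are at most $B^3$ triples, and the lemma follows.
\end{proof}

\subsection{The rank under hypothesis \texorpdfstring{\eqref{eq:hyp1}}{(i)}}

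\begin{proof}[Proof of Theorem \ref{th:rank}\,{\upshape(i)}]
Suppose that $r<\exp((1-\varepsilon)\cL^2)$. Put
$$\nu=23,\qquad s=\lceil5(\nu r+1)\log X\rceil,\qquad H=\lfloor X^{1/200}\rfloor.$$
Then $s=X^{o(1)}$. Take $\ell_1,\ldots,\ell_\nu$ and $\cT$ from Lemma \ref{le:box}. For large $X$ we have $|\cT|\ge\nu s$, so $\cT$ contains disjoint subsets $\cU_1,\ldots,\cU_\nu$ of size $s$. Lemma \ref{le:rel} gives non-zero functions $a_i\colon\cU_i\to\{0,\pm1\}$ satisfying \eqref{eq:rel}. Set
$$x_i=\theta\sum_{t\in\cU_i}a_i(t)\sqrt{\ell_1t}\qquad\text{and}\qquad y_j=\sqrt{\ell_j/\ell_1}.$$
We shall show that these numbers contradict Proposition \ref{pr:exp}.

By \eqref{eq:hyp1}, $\rho(\pi\sqrt d)$ is positive for $d\in S$. Insert \eqref{eq:hyp1} into \eqref{eq:rel} and take logarithms. The constant $C$ cancels because $\sum_ta_i(t)=0$, and we obtain
\begin{equation}\label{eq:log-rel}
x_iy_j+\sum_{t\in\cU_i}a_i(t)\log\rho\big(\pi\sqrt{\ell_jt}\big)=O\big(se^{-\eta\sqrt X}\big)\qquad(1\le i,j\le\nu).
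\end{equation}
Taking $j=1$ shows that $x_i\ll s\log X$. Also $1\le y_j<2$. Thus all the $x_i$ and $y_j$ lie in $[-H,H]$.

Write $\rho=\rho_1/\rho_2$, where $\rho_1$ and $\rho_2$ are polynomials over the ring of integers of a fixed number field $K_0\subset\mathbb{R}$. Let $K$ be obtained from $K_0$ by adjoining the $\sqrt{\ell_j}$ and the $\sqrt t$, $t\in\cT$. By Lemma \ref{le:box}\,(d), its degree is at most $H$. Define
\begin{align*}
U_{ij}(T)&=\prod_{a_i(t)=1}\rho_2\big(\sqrt{\ell_jt}\,T\big)\prod_{a_i(t)=-1}\rho_1\big(\sqrt{\ell_jt}\,T\big),\\
V_{ij}(T)&=\prod_{a_i(t)=1}\rho_1\big(\sqrt{\ell_jt}\,T\big)\prod_{a_i(t)=-1}\rho_2\big(\sqrt{\ell_jt}\,T\big).
\end{align*}
These are non-zero polynomials over the ring of integers of $K$. Their degrees are $O(s)$, and their conjugates have length at most $X^{O(s)}$. For large $X$ these bounds are below $H$ and $e^H$, respectively. Since $H^{50}\le X^{1/4}$, equation \eqref{eq:log-rel} implies \eqref{eq:approx}.

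It remains to check \eqref{eq:sep}. Let $\bfm\in\mathbb{Z}^\nu$ be non-zero with $\max|m_i|<H$. The numbers
$$\frac1\theta\sum_im_ix_i=\sum_i\sum_{t\in\cU_i}m_ia_i(t)\sqrt{\ell_1t}\qquad\text{and}\qquad\sqrt{\ell_1}\sum_jm_jy_j=\sum_jm_j\sqrt{\ell_j}$$
are algebraic integers of $K$. The first is non-zero by Lemma \ref{le:box}\,(c), because the $\cU_i$ are disjoint and no $a_i$ vanishes identically. The second is non-zero because the $\ell_j$ are distinct primes. All their conjugates have absolute value at most $\nu sH\sqrt{2X}\le X$, and their norms are non-zero integers. Hence both have absolute value at least $X^{-H}$. This gives \eqref{eq:sep} for large $X$, and Proposition \ref{pr:exp} is contradicted.
\end{proof}

\subsection{The rank under hypothesis \texorpdfstring{\eqref{eq:hyp2}}{(ii)}}

Here three dilates eliminate the main term exactly, and no transcendence result is needed.

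\begin{proof}[Proof of Theorem \ref{th:rank}\,{\upshape(ii)}]
Take $\ell_1<\ell_2<\ell_3$ from Lemma \ref{le:triple}, and let $\cT$ be the set of $t$ with $\ell_1t,\ell_2t,\ell_3t\in S$. Then $|\cT|\gg X$, and $X\ll t\le X$ for $t\in\cT$. Only finitely many triples can occur for a given $\delta$, so the estimates below are uniform. Put
$$\kappa_1=\sqrt{\ell_3}-\sqrt{\ell_2},\qquad\kappa_2=\sqrt{\ell_1}-\sqrt{\ell_3},\qquad\kappa_3=\sqrt{\ell_2}-\sqrt{\ell_1}.$$
We have $\sum_j\kappa_j=\sum_j\kappa_j\sqrt{\ell_j}=0$. Hence \eqref{eq:hyp2} gives, for $t\in\cT$,
\begin{equation}\label{eq:elim}
\sum_{j=1}^3\kappa_j\log c_{\ell_jt}=\beta\sum_{j=1}^3\kappa_j\log\ell_j+\psi(t),\qquad\psi(t):=\sum_{j=1}^3\kappa_j\log(1+E_{\ell_jt}).
\end{equation}
The term $j=1$ dominates in $\psi(t)$, so that $|\psi(t)|\asymp e^{-\eta\sqrt{\ell_1t}}$.

If $t,t'\in\cT$ and $t'\ge t+A\sqrt X$, then $\sqrt{t'}-\sqrt t\ge A/2$. For a sufficiently large constant $A$, this implies $0<|\psi(t')|\le|\psi(t)|/3$. Choose greedily a set $\cU\subseteq\cT$ whose elements are at least $A\sqrt X$ apart, with $|\cU|\gg\sqrt X$. For every non-zero function $a\colon\cU\to\{0,\pm1\}$ we have
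$$\sum_{t\in\cU}a(t)\psi(t)\ne0,$$
since the first non-zero term is larger in absolute value than all later terms together.

By \eqref{eq:elim}, this sum would vanish if $a$ satisfied \eqref{eq:rel} with $\nu=3$. Lemma \ref{le:rel} therefore forces $|\cU|<5(3r+1)\log X$, and so $r\gg\sqrt X/\log X$.
\end{proof}

\section{Applications}

We use the following observation throughout. If a set of positive integers does not have density zero, then there is a $\delta>0$ such that it has at least $\delta X$ elements in $(X,2X]$ for arbitrarily large $X$.

\subsection{The partition function}

\begin{proof}[Proof of Theorem \ref{th:p}]
We may assume that $\varepsilon<1$. Put $c_d=p(n)$ for $d=24n-1$. By \eqref{eq:HR}, hypothesis \eqref{eq:hyp1} holds with
$$C=2\sqrt3\,\pi^2,\qquad\rho(T)=\frac{T-6}{T^3},\qquad\theta=\frac\pi6,\qquad\eta=\frac\pi{12}.$$

Suppose that the integers $n$ violating \eqref{eq:main} do not have density zero. Then, for some $\delta>0$ and arbitrarily large $X$, the corresponding values of $d$ in $(X,2X]$ form a set $S$ with $|S|\ge\delta X$. For $d\in S$ we have $n\le X$, so every prime factor of $c_d$ is at most
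$$y=\exp\big((1-\varepsilon)(\log\log X)^2\big).$$
The rank of $\{c_d:d\in S\}$ is therefore less than $y$. This contradicts Theorem \ref{th:rank}\,(i).
\end{proof}

\subsection{Smallest parts and the mock theta function}

\begin{proof}[Proof of Theorem \ref{th:spt}]
Again let $d=24n-1$. From the exact formula of Ahlgren and Andersen \cite{AA2016}, Gonz\'alez \cite[Theorem 1.3]{Gon2020} derived
$$\spt(n)=\frac{\sqrt3}{\pi\sqrt d}\,e^{\pi\sqrt d/6}+\frac{(-1)^n\sqrt6}{\pi\sqrt d}\,e^{\pi\sqrt d/12}+O\big(e^{\pi\sqrt d/18}\big).$$
Thus $c_d=\spt(n)$ satisfies \eqref{eq:hyp2} with $\beta=-1/2$, $\theta=\pi/6$ and $\eta=\pi/12$.

For $\alpha(n)$, Andrews \cite{And1966} proved (see also \cite[Section 1]{AD2019}) that
$$\alpha(n)=\frac{\pi}{d^{1/4}}\sum_{1\le k\le\sqrt n}\frac{(-1)^{\lfloor\frac{k+1}{2}\rfloor}}{k}A_{2k}\left(n-\frac{k(1+(-1)^k)}{4}\right)I_{\frac12}\left(\frac{\pi\sqrt d}{12k}\right)+O(n^\varepsilon).$$
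Here $I_{1/2}(x)=\sqrt{2/(\pi x)}\,\sinh x$ and
$$A_k(n)=\sum_{\substack{h\bmod k\\ \gcd(h,k)=1}}e^{\pi is(h,k)-2\pi ihn/k},$$
where $s(h,k)$ is the Dedekind sum. From $s(1,2)=0$ and $s(1,4)=-s(3,4)=1/8$ we get $A_2(n)=(-1)^n$ and $A_4(n)=2\cos(\pi/8-\pi n/2)$. Estimating the terms with $k\ge3$ trivially, we find
$$\alpha(n)=\frac{(-1)^{n-1}\sqrt6}{\sqrt d}\,e^{\pi\sqrt d/12}-\frac{\sqrt3\,A_4(n-1)}{\sqrt d}\,e^{\pi\sqrt d/24}+O\big(e^{\pi\sqrt d/36}\big).$$
Since $|A_4(n-1)|\ge2\sin(\pi/8)$, the sequence $c_d=|\alpha(n)|$, taken for large $n$, satisfies \eqref{eq:hyp2} with $\beta=-1/2$, $\theta=\pi/12$ and $\eta=\pi/24$.

Suppose that the theorem fails for one of the two sequences. Then, for some $\delta>0$ and arbitrarily large $X$, there is a set $S\subseteq(X,2X]$ with $|S|\ge\delta X$ such that all prime factors of the $c_d$, $d\in S$, are $o(\sqrt X)$. By Chebyshev's bound, the rank of these numbers is $o(\sqrt X/\log X)$. This contradicts Theorem \ref{th:rank}\,(ii).
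\end{proof}

\subsection{Eta-quotients}

Let $m_1,\ldots,m_R$ be distinct positive integers, let $e_1,\ldots,e_R$ be non-zero integers, and write
$$\prod_{i=1}^R(q^{m_i};q^{m_i})_\infty^{e_i}=\sum_{n\ge0}g(n)q^n.$$
As in \cite{Che2019}, put
$$\Delta_1=-\frac12\sum_ie_i,\qquad\Delta_2=\sum_im_ie_i,\qquad\Delta_3(k)=-\sum_i\frac{e_i\gcd(m_i,k)^2}{m_i}.$$

\begin{theorem}\label{th:eta}
Suppose that $\sum_ie_i$ is odd, that $\Delta_3(1)>0$, that $\Delta_3(k)<k^2\Delta_3(1)$ for all $k\ge2$, and that
\begin{equation}\label{eq:pole}
\Delta_3(k)\le24\min_i\frac{\gcd(m_i,k)^2}{m_i}\qquad\text{for all $k\ge1$.}
\end{equation}
Then, for every $\varepsilon>0$ and almost all $n$,
$$P(g(n))>(\log n)^{(1-\varepsilon)\log\log n}.$$
\end{theorem}

\begin{proof}
Let $d=24n+\Delta_2$ be large. Under \eqref{eq:pole}, the formulas of Sussman \cite{Sus2017} for $\Delta_1>0$ and of Chern \cite[Theorem 1.1]{Che2019} for $\Delta_1\le0$ give
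\begin{equation}\label{eq:eta}
g(n)=d^{-\frac{\Delta_1+1}{2}}\sum_{\substack{1\le k\le N\\ \Delta_3(k)>0}}B_k(n)\,I_\mu\left(\frac{\pi\sqrt{\Delta_3(k)d}}{6k}\right)+O\big(d^{O(1)}\big).
\end{equation}
Here $I_\mu$ is the modified Bessel function, the $B_k(n)$ are uniformly bounded, and $B_1(n)$ is a positive constant. In the first case $\mu=\Delta_1+1\ge3/2$ and $N=\infty$. In the second case $\mu=-\Delta_1-1$ and $N\asymp\sqrt d$.

Put $\theta=\pi\sqrt{\Delta_3(1)}/6$. The function $\Delta_3$ is periodic, so our hypotheses provide a $\theta'<\theta$ such that all the Bessel arguments with $k\ge2$ are at most $\theta'\sqrt d$. The terms with $2\le k\ll\sqrt d$ therefore contribute $O(d^{O(1)}e^{\theta'\sqrt d})$. When $N=\infty$, the terms with $k>\sqrt d$ contribute $O(d^{O(1)})$, because $I_\mu(x)\ll x^{\mu}$ for bounded $x$.

Since $\mu$ is half an odd integer,
$$I_\mu(x)=\frac{e^x}{\sqrt{2\pi x}}\left(Q_\mu(1/x)+O(e^{-2x})\right)\qquad(x\to\infty),$$
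where $Q_\mu$ is a polynomial with rational coefficients and constant term $1$. Also $\Delta_1+3/2$ is an integer. By \eqref{eq:eta}, $g(n)$ is positive for large $n$, and $c_d=g(n)$ satisfies \eqref{eq:hyp1} with the rational function
$$\rho(T)=T^{-\Delta_1-3/2}\,Q_\mu\left(\frac{6}{\sqrt{\Delta_3(1)}\,T}\right).$$
We conclude as in the proof of Theorem \ref{th:p}.
\end{proof}

For example, Theorem \ref{th:eta} applies to the overpartition generating function $(q^2;q^2)_\infty/(q;q)_\infty^2$, for which $\Delta_3(k)$ is $3/2$ or $0$ according as $k$ is odd or even. It also applies to $(q^2;q^2)_\infty^3/(q;q)_\infty^2$, which has weight $1/2$ and for which the two values are $1/2$ and $-4$.

\end{document}
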